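\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The optimal endpoint for square functions]
{The optimal endpoint for square functions of convolution powers and of symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any probability measure on $\Z$ with bounded angular ratio. We prove that the square function of its convolution powers is of weak type $L(\log L)^{1/4}$, and that this Orlicz class is optimal, even for symmetric $\mu$. For the square function of order $m$ the optimal class is $L(\log L)^{(2m-1)/4}$, and for the maximal function of the differences of order $m$ the critical exponent is $m/2$. We obtain the same optimal classes for the Littlewood--Paley--Stein functions of general symmetric Markov semigroups.
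\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on $\Z$ and an invertible measure preserving transformation $\tau$ of a $\sigma$-finite measure space $(X,\nu)$. The iterates of
$$
P_\mu f:=\sum_{k\in\Z}\mu(k)\,f\circ\tau^k
$$
average $f$ against the convolution powers $\mu^{*n}$. Their regularity in $n$ is measured by the following functions, which we define for any operator $P$ and any integer $m\ge1$:
$$
S_mf:=\Big(\sum_{n\ge1}n^{2m-1}|P^n(I-P)^mf|^2\Big)^{1/2},\qquad
M_mf:=\sup_{n\ge1}n^m|P^n(I-P)^mf|\,.
$$
The natural assumption on $\mu$ is due to Bellow, Jones and Rosenblatt \cite{BJR}.

\begin{defn}
The measure $\mu$ has bounded angular ratio (BAR) if $|\hat\mu|<1$ on $(0,2\pi)$ and $|1-\hat\mu|\le K(1-|\hat\mu|)$ for some $K\ge 1$.
\end{defn}

If $\mu$ has BAR, then $S_m$ and $M_m$ are bounded on $L^p$ for $1<p<\infty$, by the work of Le Merdy and Xu \cite{LX}; see also Cohen, Cuny and Lin \cite{CCL}. At $p=1$, Cuny \cite{Cuny} raised the following problems.

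\smallskip

{\bf - Question 1:} Is $S_1$ of weak type $(1,1)$ as soon as $\mu$ has BAR?

\smallskip

{\bf - Question 2:} When is $M_m$ of weak type $(1,1)$, and when is $\mu$ \emph{Ritt}, meaning that $\sup_n n\|\mu^{*n}-\mu^{*(n+1)}\|_{\ell^1(\Z)}<\infty$?

\smallskip

The published positive results require regularity of $\hat\mu$. Building on Bellow and Calder\'on \cite{BC}, Cuny proved both properties in Question 2 for centered aperiodic measures with a second moment, and for several classes of measures with completely monotone coefficients. Hults and Reinhold-Larsson \cite{HR} obtained weak type $(1,1)$ bounds for square functions under conditions of a similar nature.

In continuous time, the analogue of $S_m$ is the Littlewood--Paley function
$$
g_m(f):=\Big(\int_0^\infty|t^m\partial_t^mT_tf|^2\,\frac{dt}t\Big)^{1/2}
$$
of a symmetric Markov semigroup $(T_t)$. Stein \cite{Stein} proved that it is bounded on $L^p$ for $1<p<\infty$, and Xu \cite{Xu} studied the growth of the constants. Endpoint results for the maximal function $\sup_t|T_tf|$ and its discrete version go back to Rota \cite{Rota} and Ornstein \cite{Ornstein}; see \cite{SS} and \cite{WYZ} for recent progress on the heat semigroup in high dimensions. To our knowledge, the endpoint behaviour of $S_m$ and $g_m$ in full generality had not been determined.

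We determine it here. Put $L(t):=\log({\rm e}+t)$ and $L_3(t):=\log\log\log({\rm e}^{{\rm e}^{\rm e}}+t)$.

\begin{theo}\label{main}
Let $\mu$ have BAR and let $m\ge1$. There exists $C>0$, depending only on $\mu$ and $m$, such that for $P=P_\mu$, every $f\in L^1(\nu)$ and every $\lambda>0$,
\begin{gather}
\label{square}\nu(S_mf>\lambda)\le C\int\frac{|f|}\lambda\,L\Big(\frac{|f|}\lambda\Big)^{(2m-1)/4}d\nu\,,\\
\label{max}\nu(M_mf>\lambda)\le C\int\frac{|f|}\lambda\,L\Big(\frac{|f|}\lambda\Big)^{m/2}L_3\Big(\frac{|f|}\lambda\Big)\,d\nu\,.
\end{gather}
\end{theo}

\begin{theo}\label{semigroup}
Let $(T_t)_{t\ge0}$ be a semigroup of Markov operators on $(X,\nu)$ which is self-adjoint and strongly continuous on $L^2(\nu)$. For every $m\ge1$, $f\in L^2(\nu)$ and $\lambda>0$,
$$
\nu(g_m(f)>\lambda)\le C_m\int\frac{|f|}\lambda\,L\Big(\frac{|f|}\lambda\Big)^{(2m-1)/4}d\nu\,,
$$
where $C_m$ depends only on $m$.
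\end{theo}

One ingredient of the proof is a bound on how far a measure with BAR can be from being Ritt.

\begin{theo}\label{ritt}
Let $\mu$ have BAR. There exists $C>0$ such that
$$
\sup_{n\ge1}n\|P_\mu^n-P_\mu^{n+1}\|_{L^p\to L^p}\le\frac C{\sqrt{p-1}}\qquad\forall p\in(1,2]\,.
$$
If in addition $\sum_k|k|^\alpha\mu(k)<\infty$ for some $\alpha>0$, then $\|\mu^{*n}-\mu^{*(n+1)}\|_{\ell^1(\Z)}=O(\sqrt{\log n}/n)$.
\end{theo}

The order $(p-1)^{-1/2}$ is that of Liskevich and Perelmuter \cite{LP} for symmetric semigroups, and of Chill, Fa\v sangov\'a, Metafune and Pallara \cite{CFMP} for non-symmetric elliptic operators. Our argument uses neither symmetry nor a chain rule.

A single measure shows that the exponents $(2m-1)/4$, $m/2$ and $-1/2$ are the right ones.

\begin{theo}\label{optimal}
There is a symmetric probability measure $\mu$ on $\Z$, with BAR, such that the operator $P$ of convolution by $\mu$ has the following properties. For every $m\ge1$ there exists $c>0$ such that for every large $H$:
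\begin{itemize}
\item[$(i)$] there is a finitely supported $f\neq0$ with $0\le f\le H$ and
$$\#\{S_mf>1\}\ge c(\log H)^{(2m-1)/4}\|f\|_{\ell^1(\Z)}\,,$$
and the same holds for $g_m$ and the semigroup ${\rm e}^{-t(I-P)}$;
\item[$(ii)$] there is a finitely supported $f\neq0$ with $0\le f\le H$ and
$$\#\{M_mf>1\}\ge c(\log H)^{m/2}\|f\|_{\ell^1(\Z)}\,.$$
\end{itemize}
Moreover, $\sup_nn\|P^n-P^{n+1}\|_{\ell^p\to\ell^p}\ge c/\sqrt{p-1}$ for $p$ close to $1$.
\end{theo}

\noindent{\bf Remarks.} Suppose that $\Phi(t)/t$ is non-decreasing and that \eqref{square} holds for this $\mu$ with $\int\Phi(|f|/\lambda)\,d\nu$ on the right. By item $(i)$, $\Phi(t)\ge ct(\log t)^{(2m-1)/4}$ for all large $t$. Thus \eqref{square} and Theorem \ref{semigroup} give exactly the optimal Orlicz class. In particular the answer to Question 1 is negative, and the correct substitute for $L^1$ is $L(\log L)^{1/4}$. In \eqref{max} the power of $L$ is optimal, but we have not decided whether the factor $L_3$ is needed.

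\medskip

The exponent $1/4$ has the following meaning. If $f$ has height $H$, the values of $P^nf$ can rise from nearly $0$ to about $1$, on a large set, within a fraction $1/N$ of the elapsed time, where $N=\sqrt{\log H}$. Such a transition contributes $\sqrt N$ to $S_1f$. The upper bound has to show that faster transitions are negligible, and that nothing is lost when all time scales and all heights are combined.

In Section 2 we introduce a class of Markov operators which covers both settings, and prove Theorem \ref{ritt}. Section 3 contains the main estimate, which concerns increments along a grid of times. Theorems \ref{main} and \ref{semigroup} are deduced in Section 4, and Theorem \ref{optimal} is proved in Section 5. Section 6 lists some questions.

\section{Admissible operators and the Ritt constant on $L^p$}

\subsection{Definition and examples}

By a \emph{Markov operator} we mean an operator $Pf(x)=\int f(y)P(x,dy)$ given by a transition probability which leaves $\nu$ invariant. Functions are complex valued.

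\begin{defn}\label{admissible}
A Markov operator $P$ is admissible if there exist $K\ge1$ and an operator $W$ such that
\begin{itemize}
\item[$(i)$] $W$ and $W^{-1}$ are bounded on $L^p$ for $1\le p\le\infty$, and $P$ and $W$ are commuting normal operators on $L^2$;
\item[$(ii)$] $|1-z|\le K(1-|z|)$ for every $z$ in the spectrum of $P$ on $L^2$;
\item[$(iii)$] with $B:=W(I-P)$, both $P+B$ and $P-B$ are Markov operators.
\end{itemize}
\end{defn}

For an admissible $P$, the constants $c,C>0$ below depend only on $m$, $K$ and the norms of $W$ and $W^{-1}$ on $L^1$ and $L^\infty$. Summing a geometric series, we see that $(ii)$ passes to powers: on the spectrum of $P$,
\begin{equation}\label{powers}
|1-z^d|\le K(1-|z|^d)\qquad\forall d\ge1\,.
\end{equation}

\noindent{\bf Example 1.} Let $P=aI+(1-a)P'$, where $0<a<1$ and $P'$ is a normal Markov operator, and assume $(ii)$. Then $P$ is admissible with $W=aI$, since $P+B=aI+(1-a)P$ and $P-B=aP+(1-a)P'$. If $P'$ is self-adjoint, $(ii)$ is automatic.

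\medskip

\noindent{\bf Example 2.} If $\mu$ has BAR, then some power of $P_\mu$ is admissible. Indeed, since $|\hat\mu|<1$ on $(0,2\pi)$, the differences of elements of the support of $\mu$ generate $\Z$. Write one element of the support as a sum of $q-1\ge 1$ such differences. This gives $b\in\Z$ with
$$a:=\min\big(\mu^{*(q-1)}(b),\mu^{*q}(b)\big)>0\,.$$
Then $\mu^{*q}\ge a\delta_b$ and $\mu^{*q}\ge a\delta_b*\mu$, so that $\mu^{*q}\pm a\delta_b*(\delta_0-\mu)$ are probability measures. The function $1+\hat\mu+\dots+\hat\mu^{q-1}$ does not vanish. By Wiener's lemma, $Y:=(I+P_\mu+\dots+P_\mu^{q-1})^{-1}$ is of the form $P_\sigma$ with $\sigma\in\ell^1(\Z)$. Hence $P=P_\mu^q$ is admissible, with $W=aP_{\delta_b}Y$. To return from $P$ to $P_\mu$ we shall use the identity
\begin{equation}\label{return}
P_\mu^{qs+r}(I-P_\mu)^m=P^s(I-P)^m\,P_\mu^rY^m\qquad(s\ge1,\ 0\le r<q)\,.
\end{equation}

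\subsection{Complex perturbations}

Let $P$ be admissible and put $Q_\eta:=P+\eta B$ for $\eta\in\C$.

\begin{prop}\label{contraction}
There exists $c>0$ such that $Q_\eta$ is a contraction of $L^p$ whenever $1<p\le2$ and $|\eta|\le c\sqrt{p-1}$.
\end{prop}

\noindent{\bf Proof.} By the spectral theorem, $Q_\eta$ is a contraction of $L^2$ for $|\eta|\le c_0:=\min(1,1/(K\|W\|_{L^2\to L^2}))$. We shall apply this to functions whose phases have been multiplied by a large integer.

Equip $X\times X\times\{-1,1\}$, with coordinates $(x,y,b)$, with the measure $\frac12\nu(dx)Q_b(x,dy)$. Its marginals in $x$ and in $y$ both equal $\nu$, and
$$
\langle Q_\eta f,g\rangle=\int(1+\eta b)f(y)\overline{g(x)}\,.
$$
Let $f\in L^p$ and $g\in L^{p'}$, and let $\varepsilon:=1/p'\le1/2$. Put
$$
\varphi:=|f(y)|^p,\quad\psi:=|g(x)|^{p'},\quad w:=\varphi^{1-\varepsilon}\psi^\varepsilon,\quad s:=(\sqrt\varphi-\sqrt\psi)^2.
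$$
Define $\alpha\in(-\pi,\pi]$ by ${\rm e}^{i\alpha}=\sgn f(y)\,\overline{\sgn g(x)}$, with $\sgn0=1$. Both $w$ and $\sqrt{\varphi\psi}$ lie between $\varphi$ and $\psi$. It follows that
\begin{equation}\label{elem}
\sqrt{\varphi\psi}\le2w+s,\qquad|w-\sqrt{\varphi\psi}|\le|\varphi-\psi|\le s+2\sqrt{ws}\,.
\end{equation}

Let $k\ge1$ be an integer. Testing the $L^2$ contractions $Q_{\pm ic_0}$ on $|f|^{p/2}(\sgn f)^k$ and $|g|^{p'/2}(\sgn g)^k$ gives
$$
\int\sqrt{\varphi\psi}\,(\cos k\alpha\mp c_0b\sin k\alpha)\le\frac12\int(\varphi+\psi)\,.
$$
Since $1-\cos k\alpha\le\min(2,k^2\alpha^2/2)$, we deduce from \eqref{elem} that
$$
c_0\Big|\int b\sqrt{\varphi\psi}\,\sin k\alpha\Big|\le\int\Big(\frac s2+\sqrt{\varphi\psi}\,(1-\cos k\alpha)\Big)\le\int(3s+k^2\alpha^2w)\,.
$$
Next, $|\sin\alpha-k^{-1}\sin k\alpha|\le k\alpha^2$ and $|k^{-1}\sin k\alpha|\le\min(1/k,|\alpha|)$. By \eqref{elem} again,
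$$
\Big|w\sin\alpha-\sqrt{\varphi\psi}\,\frac{\sin k\alpha}k\Big|\le k\alpha^2w+\frac sk+2|\alpha|\sqrt{ws}\le2\Big(\frac sk+k\alpha^2w\Big)\,.
$$
Take $k=\lceil\varepsilon^{-1/2}\rceil$ and use $\alpha^2\le5(1-\cos\alpha)$. The last two estimates yield
$$
\Big|\int bw\sin\alpha\Big|\le\frac5{c_0}\int\Big(\frac sk+k\alpha^2w\Big)\le\frac{50}{c_0\sqrt\varepsilon}\int\big(\varepsilon s+w(1-\cos\alpha)\big)\,.
$$
Therefore, with $\theta_0:=c_0\sqrt\varepsilon/50$,
$$
{\rm Re}\,\langle Q_{\pm i\theta_0}f,g\rangle=\int w(\cos\alpha\mp\theta_0b\sin\alpha)\le\int(w+\varepsilon s)\le\frac{\|f\|_p^p}p+\frac{\|g\|_{p'}^{p'}}{p'}\,.
$$
The last step is the refined Young inequality of \cite{KM}:
$$
w=\varphi^{1-2\varepsilon}\big(\sqrt{\varphi\psi}\big)^{2\varepsilon}\le(1-2\varepsilon)\varphi+2\varepsilon\sqrt{\varphi\psi}=(1-\varepsilon)\varphi+\varepsilon\psi-\varepsilon s\,.
$$
So the convex set $\{\eta:\|Q_\eta\|_{L^p\to L^p}\le1\}$ contains $\pm i\theta_0$. It also contains $\pm1$, hence the disc of radius $\theta_0/2$. Finally, $\varepsilon\ge(p-1)/2$. \hfill$\square$

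\subsection{Proof of Theorem \ref{ritt}}

Let $P=P_\mu^q$ be as in Example 2. The coefficient of $\eta$ in $Q_\eta^{n+1}$ is $(n+1)WP^n(I-P)$. By Proposition \ref{contraction} and Cauchy's inequality, its norm on $L^p$ is at most $C/\sqrt{p-1}$. The first assertion follows from \eqref{return}.

For the second we may assume that $\alpha\le1$ and $n\ge3$. Put $\kappa_n:=n(\mu^{*n}-\mu^{*(n+1)})$ and $R:=n^{3/\alpha}$. Since $\sum_k|k|^\alpha\mu^{*n}(k)\le Cn$, we have $\sum_{|k|>R}|\kappa_n(k)|\le C$. Apply the first assertion to the shift on $\Z$ and to $\delta_0$, with $p=1+1/\log n$. By H\"older's inequality,
$$\sum_{|k|\le R}|\kappa_n(k)|\le(2R+1)^{p-1}\|\kappa_n\|_p\le C\sqrt{\log n}\,.$$
\hfill$\square$

\section{Increments along a grid of times}

Throughout this section $P$ is admissible. For $h\ge0$ we write
$$
\NN(h):=\int\min(h^2,1)\,d\nu\,.
$$
Then $\nu(h>1)\le\NN(h)\le\min(\|h\|_1,\|h\|_2^2)$, and $\NN(Ah)\le A^2\NN(h)$ for $A\ge1$. The advantage of $\NN$ is that
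\begin{equation}\label{subadd}
\NN\Big(\big(\textstyle\sum_ih_i^2\big)^{1/2}\Big)\le\displaystyle\sum_i\NN(h_i)\,.
\end{equation}

\subsection{Bounded sequences and lacunary times}

\begin{lem}\label{energy}
Let $0\le U_k\le\Lambda$ and $\|U_k\|_1\le A$ for every $k\ge0$. Assume that $U_{k+1}\ge P^{d_k}U_k$ for some integers $d_k\ge1$. Then
$$
\sum_{k\ge0}\big(\|U_k\|_2^2-\|P^{d_k}U_k\|_2^2\big)\le2\Lambda A,\qquad\sum_{k\ge0}\|U_{k+1}-P^{d_k}U_k\|_2^2\le\Lambda A\,.
$$
\end{lem}

\noindent{\bf Proof.} The function $U_{k+1}-P^{d_k}U_k$ takes its values in $[0,\Lambda]$ and has integral $\|U_{k+1}\|_1-\|U_k\|_1$. This gives the second bound. It also gives
$$\|U_{k+1}\|_2^2-\|P^{d_k}U_k\|_2^2\le2\Lambda(\|U_{k+1}\|_1-\|U_k\|_1)\,.$$
Summing over $k$ and adding $\|U_0\|_2^2\le\Lambda\|U_0\|_1$, we get the first bound. \hfill$\square$

\begin{lem}\label{lacunary}
For every integer $a\ge1$, every $0\le g\in L^1$ and every $\Lambda>0$,
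$$
\nu\big(\sup_{k\ge0}P^{a2^k}g>\Lambda\big)\le C\|g\|_1/\Lambda\,.
$$
\end{lem}

\noindent{\bf Proof.} Lemma \ref{energy} applies to $d_k:=a2^k$ and $U_k:=\min(P^{d_k}g,\Lambda)$, with $A=\|g\|_1$. Let $A_d:=d^{-1}\sum_{0\le i<d}P^i$, and write
$$
U_{k+1}=(U_{k+1}-P^{d_k}U_k)+(P^{d_k}-A_{d_k})U_k+A_{d_k}U_k\,.
$$
By \eqref{powers} and the spectral theorem, $\|(P^d-A_d)U\|_2^2\le K^2(\|U\|_2^2-\|P^dU\|_2^2)$. Hence the squared $L^2$ norms of the first two terms have sum over $k$ at most $C\Lambda\|g\|_1$. The third term is at most $2\sup_nA_ng$. We conclude by Chebyshev's inequality and by Hopf's maximal inequality $\nu(\sup_nA_ng>t)\le\|g\|_1/t$ (see \cite{Krengel}). The time $a2^0$ is handled by Markov's inequality. \hfill$\square$

\subsection{A filling scheme}

The next lemma replaces the Calder\'on--Zygmund decomposition. Its proof is in the spirit of the filling scheme of Chacon and Ornstein \cite{CO}: at each step we remove a piece of modulus at most $1$, which is from then on estimated in $L^2$.

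\begin{lem}\label{filling}
Let $d\ge1$, $T:=P^d$ and $1\le p\le2$. Given $\sigma_0,\dots,\sigma_J\in L^p$, define $G_0:=\sigma_0$ and $G_i:=TG_{i-1}+\sigma_i$. Then
$$
\NN\Big(\Big(\sum_{i=1}^J|G_i-G_{i-1}|^2\Big)^{1/2}\Big)\le C\Big(\sum_{i=0}^J\|\sigma_i\|_p\Big)^p.
$$
\end{lem}

\noindent{\bf Proof.} Let $A:=\sum_i\|\sigma_i\|_p$. Starting from $\rho_{-1}:=0$, define
$$
h_i:=T\rho_{i-1}+\sigma_i,\qquad\beta_i:=\frac{h_i}{\max(1,|h_i|)},\qquad\rho_i:=h_i-\beta_i\,.
$$
We have $|h_i|=|\rho_i|+|\beta_i|$ and, by induction, $\|h_i\|_p\le\|\rho_{i-1}\|_p+\|\sigma_i\|_p\le A$. Hence
$$
\|\rho_i\|_p^p+\|\beta_i\|_p^p\le\|h_i\|_p^p\le\|\rho_{i-1}\|_p^p+pA^{p-1}\|\sigma_i\|_p\,.
$$
As $|\beta_i|\le1$, summation gives $\sum_i\|\beta_i\|_2^2\le\sum_i\|\beta_i\|_p^p\le2A^p$. Where $\rho_i\ne0$ we have $|\beta_i|=1$. So all the $\rho_i$ vanish outside a set of measure at most $2A^p$.

The functions $u_i:=G_i-\rho_i$ satisfy $u_0=\beta_0$ and $u_i=Tu_{i-1}+\beta_i$, whence
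$$
u_i-u_{i-1}=\beta_i-\sum_{s=0}^{i-1}(I-T)T^s\beta_{i-1-s}\,.
$$
On the spectrum of $T$ we have $\sum_{s\ge0}|1-z||z|^s\le K$, by \eqref{powers}. Represent $T$ as a multiplication operator and apply Young's inequality in the variable $i$. We obtain
$$\sum_i\|u_i-u_{i-1}\|_2^2\le(1+K)^2\sum_i\|\beta_i\|_2^2\le CA^p,$$
and the lemma follows. \hfill$\square$

\subsection{The main estimate}

Fix $m\ge1$, and let $k_0$ be the least integer with $2^{k_0-2}\ge m$. We call $I_k:=[2^k,2^{k+1})\cap\Z$ the $k$-th \emph{block}. For $l\ge0$, the \emph{grid} $\GG_l$ consists of all the points of the blocks $I_k$ with $0\le k<l$, and of the multiples of $2^{k-l}$ in the blocks $I_k$ with $k\ge l$. It has at most $2^l$ points in each block, and it contains every power of $2$. For $0\le j\le m$, put
$$
V_{j,l}f:=\Big(\sum_{k\ge\max(l,k_0)}4^{kj}\sum_{n\in\GG_l\cap I_k}\big|(P^{n+2^{k-l}}-P^n)(I-P)^jf\big|^2\Big)^{1/2}.
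$$

\begin{prop}\label{grid}
For $0\le j\le m$, $l\ge0$, $1<p\le2$ and $f\in L^1\cap L^p$,
$$
\NN(V_{j,l}f)\le C\|f\|_1+C\,2^{l(p-1)}(p-1)^{-jp/2}\|f\|_p^p\,.
$$
\end{prop}

\noindent{\bf Proof.} With $g:=P^jW^{-j}f$ we have $P^n(I-P)^jf=B^jP^{n-j}g$ for $n\ge j$. Split $g$ into a linear combination of four non-negative functions. It is then enough to prove the estimate when $g\ge0$, with $B^jP^{n-j}g$ in place of $P^n(I-P)^jf$ and with the norms of $g$ on the right.

\smallskip

\noindent\emph{Step 1: decomposition.} Let $\Lambda:=2^l$ and $E:=\{\sup_{n\in\GG_l}P^ng>\Lambda\}$. Each point of $\GG_l$ has the form $a2^k$ with $1\le a<2^{l+1}$. By Lemma \ref{lacunary},
\begin{equation}\label{exceptional}
\nu(E)\le C\|g\|_1\,.
\end{equation}
Put $r_1:={\bf 1}_EPg$, and $r_{n'}:={\bf 1}_EP^{n'-n}r_n$ for consecutive points $n<n'$ of $\GG_l$. Let $u_n:=P^ng-r_n$. Then
$$
u_{n'}=P^{n'-n}u_n+{\bf 1}_{E^c}P^{n'-n}r_n\ge P^{n'-n}u_n\,.
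$$
Off $E$ we have $u_n=P^ng\le\Lambda$. On $E$ we have $u_1=0$ and $u_{n'}=P^{n'-n}u_n$. By induction, $0\le u_n\le\Lambda$ everywhere. Also, $\|u_n\|_1\le\|g\|_1$.

For $k\ge\max(l,k_0)$ and $2^k\le n\le2^{k+1}$ we write
$$
B^jP^{n-j}g=B^jP^{n-j-2^{k-1}}u_{2^{k-1}}+B^jP^{n-j-2^{k-1}}r_{2^{k-1}}\,.
$$
Let $V_k'$ and $V_k''$ be $2^{kj}$ times the $\ell^2$ norms of the increments of these two terms along $\GG_l\cap[2^k,2^{k+1}]$. By \eqref{subadd} and \eqref{exceptional}, it suffices to estimate $\sum_k\|V_k'\|_2^2$ and $\sum_k\NN({\bf 1}_{E^c}V_k'')$.

\smallskip

\noindent\emph{Step 2: the bounded part.} Note that $n-j-2^{k-1}\ge2^{k-2}$. For $z$ in the spectrum of $P$ and $y:=2^k(1-|z|)$, we have
$$
2^{kj}|1-z|^j|z|^{2^{k-2}}|1-z^{2^{k-l}}|\le C2^{-l}y^{j+1}{\rm e}^{-y/4}\le C2^{-l}\big(1-|z|^{2^k}\big)^{1/2}.
$$
There are $2^l$ increments in $V_k'$, so that
$$\|V_k'\|_2^2\le C2^{-l}\big(\|u_{2^{k-1}}\|_2^2-\|P^{2^{k-1}}u_{2^{k-1}}\|_2^2\big)\,.$$
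Lemma \ref{energy}, with $U_k=u_{2^k}$ and $d_k=2^k$, gives $\sum_k\|V_k'\|_2^2\le C2^{-l}\Lambda\|g\|_1=C\|g\|_1$.

\smallskip

\noindent\emph{Step 3: the remainder.} Put
$$\Delta_k:=\|r_{2^{k-1}}\|_p^p-\|r_{2^{k+1}}\|_p^p\,.$$
Since $\|r_n\|_p$ is non-increasing, $\Delta_k\ge0$ and $\sum_k\Delta_k\le2\|g\|_p^p$. We shall bound the contribution of the $k$-th block in terms of $\Delta_k$.

Let $2^{k-1}=n_0<\dots<n_J=2^{k+1}$ be the points of $\GG_l$ in $[2^{k-1},2^{k+1}]$, so that $J\le2^{l+1}$. Define $i_0$ by $n_{i_0}=2^k$. We perturb the evolution before the time $2^k$, and only then, by setting
$$
T_i(\eta):=Q_\eta^{n_i-n_{i-1}}\quad(1\le i\le i_0),\qquad T_i(\eta):=P^{2^{k-l}}\quad(i_0<i\le J)\,.
$$
Starting from $\rho_0:=r_{2^{k-1}}$, define polynomials in $\eta$ with values in $L^p$ by
$$
\rho_i:={\bf 1}_ET_i\rho_{i-1},\qquad\sigma_i:={\bf 1}_{E^c}T_i\rho_{i-1},\qquad G_i:=T_i\cdots T_1\rho_0-\rho_i\,.
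$$
Then $G_0=0$ and $G_i=T_iG_{i-1}+\sigma_i$.

Let $\theta:=c\sqrt{p-1}$ be given by Proposition \ref{contraction}, and let ${\rm Av}$ denote the mean over the circle $|\eta|=\theta$. On that circle every $T_i$ is a contraction of $L^p$. Hence $\|\rho_i\|_p^p+\|\sigma_i\|_p^p\le\|\rho_{i-1}\|_p^p$ and $\|G_{i_0}\|_p\le\sum_{i\le i_0}\|\sigma_i\|_p$. Moreover ${\rm Av}\,\rho_J=\rho_J(0)=r_{2^{k+1}}$, so that ${\rm Av}\,\|\rho_J\|_p^p\ge\|r_{2^{k+1}}\|_p^p$ by convexity. Consequently
$$
{\rm Av}\sum_{i=1}^J\|\sigma_i\|_p^p\le\Delta_k\,.
$$
Denote by $\tilde G_i$ and $\tilde\sigma_i$ the coefficients of $\eta^j$ in $G_i$ and $\sigma_i$. By Cauchy's formula and H\"older's inequality,
\begin{equation}\label{sources}
\|\tilde G_{i_0}\|_p+\sum_{i>i_0}\|\tilde\sigma_i\|_p\le\theta^{-j}\,{\rm Av}\sum_{i=1}^J\|\sigma_i\|_p\le\theta^{-j}J^{1-1/p}\Delta_k^{1/p}.
\end{equation}
For $i>i_0$ the operator $T_i$ does not depend on $\eta$, hence $\tilde G_i=P^{2^{k-l}}\tilde G_{i-1}+\tilde\sigma_i$. Off $E$ the $\rho_i$ vanish, hence
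$$
\tilde G_i=\binom{2^{k-1}}jB^jP^{n_i-j-2^{k-1}}r_{2^{k-1}}\qquad\mbox{on }E^c,\quad i_0\le i\le J\,.
$$
The binomial coefficient is at least $c2^{kj}$. By Lemma \ref{filling} and \eqref{sources},
$$
\NN({\bf 1}_{E^c}V_k'')\le C\theta^{-jp}2^{l(p-1)}\Delta_k\,.
$$
Summing over $k$ finishes the proof. \hfill$\square$

\section{Square functions and maximal inequalities}

\subsection{The square function of an admissible operator}

\begin{theo}\label{gensquare}
Let $P$ be admissible and let $m\ge1$. For every $f\in L^1$,
$$
\NN(S_mf)\le C\int|f|\,L(|f|)^{(2m-1)/4}\,d\nu\,.
$$
\end{theo}

\noindent{\bf Proof.} The terms with $n<2^{k_0}$ are finitely many and bounded on $L^1$, so we discard them. What remains of $S_mf(x)$ is comparable to $\|a\|$, where $a_n:=P^n(I-P)^mf(x)$ and
$$
\|a\|^2:=\sum_{k\ge k_0}2^{k(2m-1)}\sum_{n\in I_k}|a_n|^2.
$$

Consecutive points $n<n'$ of $\GG_l$ determine \emph{cells} $[n,n')$. Let $\E_l$ be the operator of averaging over these cells, let $\E_{-1}:=0$, and put $D_lf(x):=\|(\E_l-\E_{l-1})a\|$. Each $D_l$ is sublinear in $f$ and involves only the blocks with $k\ge l$. By orthogonality, $\|a\|^2=\sum_{l\ge0}(D_lf)^2$. We claim that
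\begin{equation}\label{haar}
D_lf\le2^{l/2}V_{m-1,l}f\quad(l\ge0),\qquad D_lf\le\sum_{l'\ge l}2^{-l'/2}V_{m,l'}f\quad(l\ge1)\,.
\end{equation}
The sum of $a$ over a cell $[n,n')$ is $(P^n-P^{n'})(I-P)^{m-1}f(x)$. So the restriction of $\E_la$ to the blocks with $k\ge l$ has norm $2^{l/2}V_{m-1,l}f(x)$, which gives the first bound. For the second, let $a^{(l)}$ be the sequence which, on each cell of $\GG_l$, equals the value of $a$ at the left endpoint. Then $\|a^{(l')}-a^{(l'-1)}\|\le2^{-l'/2}V_{m,l'}f(x)$, and $a^{(l')}=a$ on $I_k$ for $l'\ge k$. Since $D_lf\le\|a-\E_{l-1}a\|\le\|a-a^{(l-1)}\|$, the claim follows.

\smallskip

We now split $f$ according to its height. Write $f=\sum_{\kappa\ge1}f_\kappa$, where $f_1$ is the restriction of $f$ to $\{|f|\le{\rm e}^4\}$ and, for $\kappa\ge2$, $f_\kappa$ is its restriction to $\{\exp(4^{\kappa-1})<|f|\le\exp(4^\kappa)\}$. Put
$$
X_{\kappa,l}:=2^{l/2}V_{m-1,l}f_\kappa\quad(l\le\kappa),\qquad X_{\kappa,l}:=2^{-l/2}V_{m,l}f_\kappa\quad(l>\kappa)\,.
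$$
By \eqref{haar}, $D_lf\le\sum_{\kappa\ge l}X_{\kappa,l}+\sum_{\kappa<l\le l'}X_{\kappa,l'}$. By Cauchy--Schwarz,
$$
(D_lf)^2\le C\sum_{\kappa\ge l}2^{(\kappa-l)/8}X_{\kappa,l}^2+C\sum_{\kappa<l\le l'}2^{(l'-\kappa)/8}X_{\kappa,l'}^2\,.
$$
When we sum over $l$, a pair $(\kappa,l')$ occurs $l'-\kappa$ times in the last sum. Hence $\|a\|^2\le C\sum_{\kappa,l}2^{|\kappa-l|/4}X_{\kappa,l}^2$ and, by \eqref{subadd},
\begin{equation}\label{sum}
\NN(\|a\|)\le C\sum_{\kappa,l}\NN\big(2^{|\kappa-l|/8}X_{\kappa,l}\big)\,.
\end{equation}

Fix $\kappa$ and $l$. We have $2^{|\kappa-l|/8}X_{\kappa,l}=V_{j,l}(tf_\kappa)$ with $j\in\{m-1,m\}$ and $t>0$, and in both cases
$$
t\le t2^{\kappa j}=2^{\kappa(m-1/2)}2^{-3|\kappa-l|/8}=:y\,.
$$
Apply Proposition \ref{grid} with $p:=1+4^{-\kappa}$. For this choice $(p-1)^{-1/2}=2^\kappa$ and
$$
\|f_\kappa\|_p^p\le{\rm e}\|f_\kappa\|_1,\qquad y^{p-1}\le C,\qquad2^{l(p-1)}\le C2^{|\kappa-l|/4}.
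$$
We obtain
$$
\NN\big(2^{|\kappa-l|/8}X_{\kappa,l}\big)\le C\big(t+2^{l(p-1)}y^p\big)\|f_\kappa\|_1\le C2^{-|\kappa-l|/8}\,2^{\kappa(m-1/2)}\|f_\kappa\|_1\,.
$$
So \eqref{sum} is at most $C\sum_\kappa2^{\kappa(m-1/2)}\|f_\kappa\|_1$. This proves the theorem, because $2^\kappa\le2L(|f|)^{1/2}$ where $f_\kappa\ne0$. \hfill$\square$

\subsection{The maximal function of an admissible operator}

\begin{prop}\label{genmax}
Every admissible $P$ satisfies \eqref{max}.
\end{prop}

\noindent{\bf Proof.} With $a_n$ as above, we have for $n,n'\in I_k$
$$
|a_n|^2\le|a_{n'}|^2+\sum_{i,\,i+1\in I_k}(|a_i|+|a_{i+1}|)\,|a_i-a_{i+1}|\,.
$$
Averaging over $n'$ and multiplying by $4^{km}$, we get $(M_mf)^2\le C(S_mf)^2+CS_mf\,S_{m+1}f$. Hence, for every $\kappa\ge1$ and every $g\in L^1$,
$$
M_mg\le CS_m(2^{\kappa/2}g)+CS_{m+1}(2^{-\kappa/2}g)\,.
$$
Let $f_\kappa$ be as in the previous proof, and let $h_\kappa:=M_mf_\kappa$. For $\kappa^{-2}\le t\le1$, the function $g=f_\kappa/t$ satisfies $L(2^{\kappa/2}|g|)\le C4^\kappa$. So Theorem \ref{gensquare} gives
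$$
\nu(h_\kappa>t)\le C2^{\kappa m}\|f_\kappa\|_1/t\qquad\forall t\in[\kappa^{-2},1]\,.
$$
We sum these bounds by the method of Stein and Weiss \cite{SW}. Since $\sum_\kappa\kappa^{-2}<2$,
\begin{align*}
\nu(M_mf>3)&\le\sum_\kappa\nu(h_\kappa>1)+\sum_\kappa\int_{\{\kappa^{-2}<h_\kappa\le1\}}h_\kappa\,d\nu\\
&\le C\sum_\kappa2^{\kappa m}(1+\log\kappa)\|f_\kappa\|_1\,.
\end{align*}
Where $f_\kappa\neq0$ we have $1+\log\kappa\le CL_3(|f|)$. It remains to replace $f$ by $3f/\lambda$. \hfill$\square$

\subsection{Convolution powers and semigroups}
\mbox{}

\smallskip

\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{gensquare} and Proposition \ref{genmax}, both inequalities hold for the operator $P=P_\mu^q$ of Example 2. The terms with $n<q$ in the functions $S_mf$ and $M_mf$ of $P_\mu$ are bounded on $L^1$. By \eqref{return}, the other terms are controlled by the corresponding functions of $P$, applied to the $q$ functions $P_\mu^rY^mf$. Each of these is of the form $P_\sigma f$, with $\sigma\in\ell^1(\Z)$ depending only on $\mu$, $m$ and $r$. The integrands of \eqref{square} and \eqref{max} are comparable to $\Phi(|f|/\lambda)$, with $\Phi$ convex and $\Phi(2t)\le C\Phi(t)$. By Jensen's inequality, $\int\Phi(|P_\sigma f|/\lambda)\,d\nu\le C\int\Phi(|f|/\lambda)\,d\nu$. \hfill$\square$

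\medskip

\noindent{\bf Proof of Theorem \ref{semigroup}.} We may assume that $\lambda=1$ and $f\in L^1\cap L^2$. For $h>0$, the operator $P:=(I+T_{2h})/2$ is admissible with $K=1$ and $W=I/2$. Put $F_h(t):=n^mP^n(I-P)^mf$, where $n=\lfloor t/h\rfloor$. For $h<\varepsilon$,
$$
\int_\varepsilon^{1/\varepsilon}|F_h(t)|^2\,\frac{dt}t\le(S_mf)^2.
$$
By the spectral theorem, $F_h(t)$ is bounded in $L^2$ and converges there to $(-t)^m\partial_t^mT_tf$ as $h\to0$. Hence the convergence holds in $L^2([\varepsilon,1/\varepsilon]\times X)$. The result follows from Theorem \ref{gensquare} and Fatou's lemma, letting first $h\to0$ along a subsequence and then $\varepsilon\to0$. \hfill$\square$

\section{A symmetric probability measure for which the bounds are attained}

We construct a measure which, on its $D$-th time scale, imitates the simple random walk on $\Z^D$. The entropy of that walk grows at a rate of order $D$, whereas the logarithm of its density fluctuates only by $\sqrt D$. As in the random coding arguments of information theory (see Han and Verd\'u \cite{HV}), a random set turns this into an abrupt transition.

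\subsection{The construction}

Let $p_t$ be the law at time $t$ of the continuous time simple random walk on $\Z$ with jump rate $1$, and let $h(t):=-\sum_kp_t(k)\log p_t(k)$. The function $h$ is non-decreasing, and it tends to infinity since $\max_kp_t(k)\to0$. Fix $T\ge3$ with $h(T)\ge h(2)+1$.

For $t\in[1,T+1]$, the fourth moments of $p_t$ are bounded. Moreover $|\log p_t(k)|\le C(1+k^2)$, because $p_t(k)\ge{\rm e}^{-t}(t/2)^{|k|}/|k|!$. Hence, under $p_t^{\otimes D}$, the function $-\log p_t^{\otimes D}$ has mean $Dh(t)$ and variance at most $CD$, and the box $[-D,D]^D$ has mass $1-O(D^{-3})$. On this box, the homomorphism $\iota(x):=\sum_{i=1}^Dx_i(2D+1)^{i-1}$ from $\Z^D$ to $\Z$ is injective.

Let $a_D:=4^{-D^2}$. We call \emph{steps of type $D$} the $2D$ integers $\pm b_D(2D+1)^{i-1}$, $1\le i\le D$. Here $b_1:=1$ and, for $D\ge2$, $b_D$ is an integer at least $8(T+1)/a_D$ times as large as every step of type less than $D$. Let $\mu$ give mass $a_D/2$ to each step of type $D$, for every $D\ge1$, and the remaining mass to $0$. Then $\mu$ is symmetric, $\mu(0)>1/2$ and $\mu(1)>0$. Hence $0<\hat\mu<1$ on $(0,2\pi)$, and $\mu$ has BAR. Let $P$ be the operator of convolution by $\mu$.

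\begin{lem}\label{transition}
Let $m\ge1$. There exist $c,C>0$ such that the following holds for every large $D$. There are $\gamma\in[{\rm e}^{-CD},1]$, integers $n,d\ge1$ with $d/n\le C/\sqrt D$, and the indicator $f$ of a non-empty finite subset of $\Z$, such that
$$
\#\{|P^n(I-P^d)^mf|\ge\gamma/16\}\ge c\|f\|_1/\gamma\,.
$$
The same holds with ${\rm e}^{-(I-P)}$ in place of $P$.
\end{lem}

\noindent{\bf Proof.} We choose $\varepsilon>0$ small in terms of $m$, then $A$ large in terms of $\varepsilon$, and finally let $D$ be large. Write $b:=b_D$, $d:=\lceil A/(a_D\sqrt D)\rceil$ and $s:=a_Dd$, so that $A/\sqrt D\le s\le2A/\sqrt D$. By the choice of $T$, there is an integer $i$ with $\lfloor2/s\rfloor<i\le\lceil T/s\rceil$ and $h(is)-h((i-1)s)\ge s/T$. The times $t_r:=(i-r)s$, $0\le r\le m$, belong to $[1,T+1]$. Put
$$
n:=(i-m)d,\qquad\gamma:=\exp\big(-D(h(t_0)+h(t_1))/2\big)\,.
$$
Then $d/n=s/t_m\le s$ and $\gamma\ge{\rm e}^{-Dh(T+1)}$.

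The number $\log(1/\gamma)$ is smaller than $Dh(t_0)$, and larger than each $Dh(t_r)$ with $r\ge1$, by at least $A\sqrt D/(2T)$. By Chebyshev's inequality, outside a set of $p_{t_r}^{\otimes D}$-measure $O(A^{-2})$ we have
\begin{equation}\label{typical}
p_{t_r}^{\otimes D}\le\gamma{\rm e}^{-A\sqrt D/(4T)}\quad\mbox{if }r=0,\qquad p_{t_r}^{\otimes D}\ge\gamma{\rm e}^{A\sqrt D/(4T)}\quad\mbox{if }1\le r\le m\,.
\end{equation}

Let $(F(y))_{y\in\Z}$ be independent Bernoulli variables of mean $\gamma$, and put $f(x):=F(\lfloor x/b+1/2\rfloor)$. Fix $x=by+z$ with $y,z\in\Z$ and $|z|<b/4$. Then
$$P^{(i-r)d}f(x)=\pi_r*F(y)\,,$$
where $\pi_r$ is the law of $-\lfloor(z-\Sigma)/b+1/2\rfloor$ and $\Sigma$ is a sum of $(i-r)d\le(T+1)/a_D$ independent steps of law $\mu$.

With probability $1-o(1)$ as $D\to\infty$, none of these steps has type greater than $D$. The steps of type less than $D$ contribute at most $b/4$ in absolute value. The number of steps of type $D$ is binomial, and its law is within $(T+1)a_DD^2=o(1)$ of the Poisson law of mean $Dt_r$ in total variation. Hence $\pi_r$ is within $o(1)$ of the image of $p_{t_r}^{\otimes D}$ under $\iota$, uniformly in $z$. From \eqref{typical} and the injectivity of $\iota$ on the box we obtain:
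\begin{itemize}
\item[$(a)$] for $1\le r\le m$, $\pi_r$ has mass at least $1-\varepsilon$ on a set $Z_r$ of at most $\varepsilon/\gamma$ points;
\item[$(b)$] $\pi_0$ dominates a measure $\pi'$ of mass at least $1/2$ with $\max\pi'\le\varepsilon\gamma$.
\end{itemize}
In case $(a)$, $F$ vanishes on $y-Z_r$ with probability at least $1-\varepsilon$, and the rest of $\pi_r*F(y)$ has mean at most $\varepsilon\gamma$. So $\pi_r*F(y)\le\sqrt\varepsilon\,\gamma$ with probability at least $1-\varepsilon-\sqrt\varepsilon$. In case $(b)$, $\pi'*F(y)$ has mean at least $\gamma/2$ and variance at most $\varepsilon\gamma^2$. So $\pi_0*F(y)\ge\gamma/4$ with probability at least $1-16\varepsilon$. Therefore, with probability at least $1/2$,
\begin{equation}\label{good}
|P^n(I-P^d)^mf(x)|=\Big|\sum_{r=0}^m(-1)^r\binom mr\pi_r*F(y)\Big|\ge\frac\gamma8\,.
\end{equation}

Let $R$ be a large integer, and consider the points $x=by+z$ with $|y|\le R/2$ and $|z|<b/4$. There are at least $cbR$ of them. With probability at least $1/3$, a quarter of them satisfy \eqref{good}. With probability tending to $1$ as $R\to\infty$, $\sum_{|y|\le R}F(y)\le3\gamma R$. Fix a realization with both properties, and replace $F$ by $F{\bf 1}_{[-R,R]}$. If $R$ is large enough, independently of the realization, this changes the left side of \eqref{good} by less than $\gamma/16$ at the points considered. Now $\|f\|_1\le3\gamma bR$, and the first assertion follows.

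For ${\rm e}^{-(I-P)}$, the number of steps in $\Sigma$ is Poisson of mean $(i-r)d$. It is at most twice its mean with probability $1-o(1)$, and the proof is otherwise unchanged. \hfill$\square$

\subsection{Proof of Theorem \ref{optimal}}

Let $f,\gamma,n,d$ be given by Lemma \ref{transition}. Expanding $(I+P+\dots+P^{d-1})^m$, we write
$$
P^n(I-P^d)^m=\sum_{k\ge n}c_kP^k(I-P)^m,\qquad0\le c_k\le d^{m-1},\quad\sum_kc_k=d^m.
$$
Hence $|P^n(I-P^d)^mf|$ is at most $(d/n)^mM_mf$ and, by Cauchy--Schwarz, at most $(d/n)^{m-1/2}S_mf$. So there are at least $c\|f\|_1/\gamma$ points at which
$$
S_mf>c'\gamma D^{(2m-1)/4}\qquad\mbox{and}\qquad M_mf>c'\gamma D^{m/2}.
$$
Divide $f$ by one or the other of these lower bounds. The resulting function is at most ${\rm e}^{C'D}$. Taking $D=\lfloor(\log H)/C'\rfloor$ gives items $(i)$ and $(ii)$.

For $T_t={\rm e}^{-t(I-P)}$ we use instead
$$T_n(I-T_d)^m=(-1)^m\int_n^\infty c(t)\,\partial_t^mT_t\,dt\,,$$
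where $0\le c(t)\le d^{m-1}$ and $\int c(t)\,dt=d^m$.

Finally, take $m=1$ and $D=\lceil1/(p-1)\rceil$, so that $\gamma^{1-1/p}\ge c$. Since $f$ is an indicator, Lemma \ref{transition} gives $\|P^n(I-P^d)f\|_p\ge c\|f\|_p$. The left side is at most $(d/n)\sup_kk\|P^k-P^{k+1}\|_{\ell^p\to\ell^p}\|f\|_p$, which proves the last assertion. \hfill$\square$

\section{Discussion and open questions}

- Is the factor $L_3$ needed in \eqref{max}? It appears only when different heights are added. For $|f|\le H\lambda$ and large $H$, the proof of Proposition \ref{genmax} gives the constant $C(\log H)^{m/2}$, which is optimal by Theorem \ref{optimal}. For $S_m$ no such factor occurs, because different heights oscillate at different frequencies in $n$ and are almost orthogonal.

\medskip

- Proposition \ref{contraction} uses normality only to know that $Q_{\pm ic_0}$ are contractions of $L^2$, whereas Section 3 uses the spectral theorem several times. Does Theorem \ref{semigroup} hold for every Markov semigroup whose Dirichlet form satisfies a sector condition?

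\medskip

- The measure of Section 5 is not Ritt, but we made no attempt to control its moments. For which $\alpha\in(0,2)$ is the rate $\sqrt{\log n}/n$ of Theorem \ref{ritt} optimal among the measures with BAR and a moment of order $\alpha$?

\end{document}
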